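# The Grossman–Jordan–Snyder fibre sequence is a Puppe sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grossman, Jordan and Snyder proved that every fusion category $\mathcal C$ has a homotopy fibre sequence $\mathbf{Inv}(\mathcal C)\to\mathbf{Eq}(\mathcal C)\to\mathbf{Out}(\mathcal C)$. We give a short proof. After passing to skeleta, the definition of $\mathbf{Out}(\mathcal C)$ becomes, by one substitution, the definition of the homotopy fibre of the map $\mathcal M\mapsto\operatorname{End}_{\mathcal C}(\mathcal M)$. The theorem is the Puppe sequence of this map. The argument also gives the group structures, a delooping, and the connecting homomorphisms.

## 1. Introduction

### The theorem

Let $\mathcal C$ be a fusion category over $\mathbb C$. It has three associated higher groups.

- $\mathbf{Inv}(\mathcal C)$ consists of the invertible objects and their isomorphisms.
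- $\mathbf{Eq}(\mathcal C)$ consists of the tensor autoequivalences and their monoidal isomorphisms.
- $\mathbf{Out}(\mathcal C)$ is the full subgroup of the Brauer–Picard categorical 2-group $\mathbf{BrPic}(\mathcal C)$ on the invertible bimodule categories that are equivalent to $\mathcal C$ as left modules. Its product is $\boxtimes_{\mathcal C}$.

For an invertible object $g$, put $F_g(X)=g\otimes X\otimes g^{-1}$. For a tensor autoequivalence $F$, let $M_F$ be the bimodule category $\mathcal C$ with actions $X\triangleright m\triangleleft Y=X\otimes m\otimes F(Y)$.

**Theorem.** *The assignments $F_-$ and $M_-$ are homomorphisms, and*

$$\mathbf{Inv}(\mathcal C)\xrightarrow{\ F_-\ }\mathbf{Eq}(\mathcal C)\xrightarrow{\ M_-\ }\mathbf{Out}(\mathcal C)$$

*is a homotopy fibre sequence. Its null-homotopy is given by the equivalences $\mathcal C\to M_{F_g}$, $X\mapsto X\otimes g^{-1}$. Moreover, it is the looping of a homotopy fibre sequence*

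$$B\mathbf{Inv}(\mathcal C)\longrightarrow B\mathbf{Eq}(\mathcal C)\longrightarrow B\mathbf{Out}(\mathcal C).$$

The first sequence is the main result of Grossman, Jordan and Snyder [GJS, Theorem 3.4]. The last sentence says that $\mathbf{Inv}(\mathcal C)$ is the fibre as a higher group, and not only as a groupoid.

### Previous proofs

The proof in [GJS, §5] constructs the monoidal structures of $F_-$ and $M_-$ by hand. It then builds a functor from $\mathbf{Inv}(\mathcal C)$ to the homotopy fibre of $M_-$ and shows that it is essentially surjective, full and faithful. The connecting maps are computed separately.

The resulting exact sequence of ordinary groups is a categorified Rosenberg–Zelinsky sequence. It was generalized by Galindo and Plavnik [GP, Theorem 1.3] and by Shimizu [Sh, Theorem 5.4]. Galindo [Ga, §6] had earlier related the bimodules $M_F$ to pseudonatural transformations of tensor functors.

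Fibre sequences of the same kind are now known in much greater generality. One, announced by Jones and Reutter, is proved by Décoppet and Yu [DY, Appendix A] using Haugseng's Morita $\infty$-category. Another is the homotopical Skolem–Noether theorem of Gepner and Lawson [GL] and of Dhillon and Zsámboki [DZ]. It has the shape of the delooped sequence above, with $\operatorname{End}$ as its first map. The proof in [DZ] uses Lurie's Morita theory, including the full faithfulness of $A\mapsto(\operatorname{Mod}_A,A)$.

### What is new

The contribution of this note is the proof. It starts from a known observation: a Morita equivalence is a module category together with an identification of its dual ([ENO, §4], [GS], [GP, Theorem 1.4]). We make this an *isomorphism of 2-groupoids* between $\mathbf{Out}(\mathcal C)$ and a homotopy fibre. This simplifies the argument in four ways.

1. The analysis of the fibre of $M_-$ is replaced by the reversible substitution $t=su^{-1}$.
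2. On skeleta, conjugation is a strict 2-functor, so there are no computations with units and counits.
3. The monoidal structures, and their compatibility with the fibre sequence, come from functoriality and from two commuting actions.
4. The connecting maps are induced by a forgetful functor from the outset.

No Morita or Eilenberg–Watts theorem is quoted, and no result of [GJS] is used. From the theory of fusion categories we take only the definitions in [ENO], including the product $\boxtimes_{\mathcal C}$ that is needed to state the theorem. The topological input is stated in §2.

## 2. Homotopy fibres

As in [ENO] and [GJS], we identify higher groupoids with spaces and higher groups with loop spaces. All quotients are homotopy quotients. We use two textbook facts (see [Ma, §§7–9]).

**(Q1)** If $Y$ is connected and $W$ is the homotopy fibre of $f\colon X\to Y$, then the projection $W\to X$ induces an equivalence $W/\Omega Y\simeq X$ over $B\Omega Y\simeq Y$.

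**(Q2)** A homomorphism $H\to G$ of higher groups gives a homotopy fibre sequence $G/H\to BH\to BG$.

Let $f\colon X\to Y$ be a map with $Y$ connected. Fix points $x_0\in X$ and $y\in Y$ and a path $\gamma_0\colon y\to f(x_0)$. The homotopy fibre $W$ consists of the pairs $(x,\gamma\colon y\to f(x))$, and has base point $w=(x_0,\gamma_0)$. We compose paths like functions. The group $H=\Omega Y$ acts on $W$ by $(x,\gamma)h=(x,\gamma h)$, and $\Omega f(u)=\gamma_0^{-1}f(u)\gamma_0$. Put $\partial(h)=wh$.

**Lemma.**

(a) (Puppe) *The sequence $\Omega X\xrightarrow{\Omega f}H\xrightarrow{\partial}W$ is a homotopy fibre sequence.*

(b) *Suppose that $W$ is a higher group with unit $w$, and that the action of $H$ commutes with the left translation action of $W$ on itself. Then $\partial$ is a homomorphism, and the sequence in* (a) *is the looping of a homotopy fibre sequence $X\xrightarrow{f}Y\xrightarrow{B\partial}BW$.*

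*Proof.* (a) A point of the homotopy fibre of $\partial$ is an element $h$ with a path $w\to wh$. Such a path is a loop $u$ in $X$ together with a path from $\Omega f(u)$ to $h$. For fixed $u$, the remaining data form a space of paths with one free endpoint, which is contractible. So the projection to $u\in\Omega X$ is an equivalence.

(b) The self-equivalences of $W$ as a left $W$-space are the right translations. Hence $H$ acts by right translation through a homomorphism $H\to W$, and evaluating at $w$ shows that this homomorphism is $\partial$. By (Q2), $W/H\to BH\to BW$ is a homotopy fibre sequence. By (Q1), its first map is $f$. On loop spaces, the equivalence $W/H\simeq X$ is the projection used in (a). ∎

## 3. Proof of the theorem

All categories and functors are $\mathbb C$-linear, and "module" means "module category". Juxtaposition denotes composition of functors and horizontal composition of natural transformations. A dot denotes vertical composition.

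### Step 1. The map $E$

Replace $\mathcal C$ by a tensor equivalent skeletal category, and use only skeletal modules and bimodules. Associators are allowed to be nontrivial. By transport of structure, this changes none of our higher groups up to equivalence.

An equivalence between skeletal categories is bijective on objects and on morphisms. So every module equivalence $u$ has a *strict* inverse module functor $u^{-1}$. Likewise, every isomorphism $\alpha\colon u\Rightarrow v$ of module equivalences has a horizontal inverse

$$\bar\alpha=u^{-1}\alpha^{-1}v^{-1}\colon u^{-1}\Rightarrow v^{-1},\qquad \bar\alpha\alpha=\mathrm{id},\quad\alpha\bar\alpha=\mathrm{id}.$$

For a left $\mathcal C$-module $\mathcal M$, let $E(\mathcal M)$ be the strict tensor category of its module endofunctors, with product $a\otimes b=ba$. Right multiplication gives a tensor equivalence

$$R\colon\mathcal C\to E(\mathcal C),\qquad R_Y=-\otimes Y. \tag{1}$$

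Indeed, the associator makes $R$ a tensor functor. The functor $a\mapsto a(\mathbf 1)$ is a quasi-inverse, because $R_Y(\mathbf 1)\cong Y$ and the module structure of $a$ gives $a\cong R_{a(\mathbf 1)}$ naturally in $a$.

Define two connected 2-groupoids, both based at $\mathcal C$.

- $\mathsf L$ consists of the left modules equivalent to $\mathcal C$, module equivalences, and module isomorphisms.
- $\mathsf T$ consists of the tensor categories equivalent to $\mathcal C$, tensor equivalences, and monoidal isomorphisms.

Conjugation makes $E$ a strict 2-functor:

$$E\colon\mathsf L\to\mathsf T,\qquad E(u)(a)=uau^{-1},\qquad E(\alpha)_a=\alpha a\bar\alpha .$$

Here $E(u)$ and $E(\alpha)$ are monoidal because $u^{-1}u$ and $\bar\alpha\alpha$ are identities. We will apply the Lemma to $f=E$, with $\gamma_0=R$.

By definition, $\Omega\mathsf T=\mathbf{Eq}(\mathcal C)$. Inversion $a\mapsto a^{-1}$, $\alpha\mapsto\bar\alpha$ is a strict monoidal isomorphism $\mathbf{Inv}(E(\mathcal C))\to\Omega\mathsf L$, and

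$$E(a^{-1})(b)=a^{-1}ba=a\otimes b\otimes a^{-1}.$$

This is exactly the conjugation homomorphism of the tensor category $E(\mathcal C)$. Transporting it along the tensor equivalence (1), we obtain

$$\mathbf{Inv}(\mathcal C)\simeq\Omega\mathsf L\quad\text{via } g\mapsto R_g^{-1},\qquad\text{and}\qquad \Omega E\simeq F_-\ \text{ as homomorphisms.} \tag{2}$$

### Step 2. Bimodules and twisting

We recall the definitions, in the form "a bimodule is a left module with a right action by left module functors".

- A *bimodule* is a left module $\mathcal M$ with a tensor functor $\rho\colon\mathcal C\to E(\mathcal M)$, namely $\rho_Y=-\triangleleft Y$. Write $J^\rho\colon\rho_{Y\otimes Z}\Rightarrow\rho_Z\rho_Y$ and $e^\rho\colon\rho_{\mathbf 1}\Rightarrow\mathrm{id}$ for its constraints.

- An *equivalence* $(\mathcal M,\rho)\to(\mathcal N,\tau)$ is a left module equivalence $u$ with module isomorphisms $s_Y\colon u\rho_Y\Rightarrow\tau_Yu$, natural in $Y$, such that
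$$(J^\tau u)\cdot s_{Y\otimes Z}=(\tau_Zs_Y)\cdot(s_Z\rho_Y)\cdot(uJ^\rho),\qquad (e^\tau u)\cdot s_{\mathbf 1}=ue^\rho. \tag{3}$$

- An *isomorphism* $(u,s)\Rightarrow(v,s')$ is a module isomorphism $\alpha\colon u\Rightarrow v$ such that
$$(\tau_Y\alpha)\cdot s_Y=s'_Y\cdot(\alpha\rho_Y). \tag{4}$$

The group $\mathbf{Eq}(\mathcal C)$ acts strictly on bimodules by precomposition: $(\mathcal M,\rho)^F=(\mathcal M,\rho F)$. We call this *twisting*. The regular bimodule is $(\mathcal C,R)$, and its twist by $F$ is $M_F$.

Twisting commutes with left translation. To see this, note that $\mathcal N\boxtimes_{\mathcal C}\mathcal M$ is constructed from the bimodule $\mathcal N$ and the underlying *left* module of $\mathcal M$ alone. The same is true of the associativity and left unit constraints and their coherence data. The right action is then supplied by functoriality in $\mathcal M$, as the composite

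$$\mathcal C\xrightarrow{\ \rho\ }E(\mathcal M)\xrightarrow{\ \mathcal N\boxtimes_{\mathcal C}-\ }E(\mathcal N\boxtimes_{\mathcal C}\mathcal M). \tag{5}$$

So left translation acts on $\rho$ by postcomposition, while twisting acts by precomposition. The two actions therefore commute, together with all their constraints. In particular,

$$M_F\boxtimes_{\mathcal C}M_G=(M_F\boxtimes_{\mathcal C}\mathcal C)^G\simeq(M_F)^G=M_{FG},\qquad m\boxtimes n\mapsto m\otimes F(n). \tag{6}$$

### Step 3. The homotopy fibre of $E$

The homotopy fibre $\mathsf W$ of $E$ over $\mathcal C$ is the usual comma 2-groupoid (see [Ce] for the comparison with spaces).

- Objects are pairs $(\mathcal M,\rho)$ with $\mathcal M\in\mathsf L$ and $\rho\colon\mathcal C\to E(\mathcal M)$ a tensor equivalence.
- 1-morphisms $(\mathcal M,\rho)\to(\mathcal N,\tau)$ are pairs $(u,t)$ with $u\colon\mathcal M\to\mathcal N$ in $\mathsf L$ and $t\colon E(u)\rho\Rightarrow\tau$ a monoidal isomorphism. They compose by $(v,t')(u,t)=(vu,\ t'\cdot E(v)t)$.
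- 2-morphisms $(u,t)\Rightarrow(v,t')$ are the $\alpha\colon u\Rightarrow v$ in $\mathsf L$ with $t=t'\cdot E(\alpha)\rho$.

**Proposition.** *The substitution $t_Y=s_Yu^{-1}$ is an isomorphism of 2-groupoids $\mathbf{Out}(\mathcal C)\cong\mathsf W$. It carries twisting to the action of $\Omega\mathsf T$.*

*Proof.* We begin with morphisms, allowing $\rho$ and $\tau$ to be arbitrary tensor functors.

*1-morphisms.* The substitution is reversible, with $s_Y=t_Yu$. Composing (3) on the right with $u^{-1}$ gives

$$J^\tau\cdot t_{Y\otimes Z}=(t_Zt_Y)\cdot(uJ^\rho u^{-1}),\qquad e^\tau\cdot t_{\mathbf 1}=ue^\rho u^{-1}.$$

These equations say that $t\colon E(u)\rho\Rightarrow\tau$ is monoidal. The composite of bimodule equivalences $(u,s)$ and $(v,s')$ has structure maps $(s'_Yu)\cdot(vs_Y)$. The substitution turns these into $t'_Y\cdot(vt_Yv^{-1})$, which is the composition in $\mathsf W$.

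*2-morphisms.* We have $\alpha\rho_Y=(\alpha\rho_Y\bar\alpha)\alpha$. By the interchange law, (4) therefore reads

$$t_Y\,\alpha=\bigl(t'_Y\cdot E(\alpha)_{\rho_Y}\bigr)\,\alpha .$$

Since $\alpha$ has a horizontal inverse, this is equivalent to $t=t'\cdot E(\alpha)\rho$. On both sides, 2-morphisms compose as in $\mathsf L$.

*Objects.* We need the standard fact that a bimodule $(\mathcal M,\rho)$ with $\mathcal M\in\mathsf L$ is invertible if and only if $\rho$ is an equivalence. Here is the proof.

Suppose that $\rho$ is an equivalence, and choose $u\colon\mathcal M\to\mathcal C$ in $\mathsf L$. By (1), $E(u)\rho\cong RF$ for some $F\in\mathbf{Eq}(\mathcal C)$. So $(\mathcal M,\rho)\simeq M_F$, which is invertible by (6).

Conversely, let $\mathcal N$ be an inverse of $(\mathcal M,\rho)$. Then $\mathcal N\boxtimes_{\mathcal C}-$ is a self-equivalence of the 2-category of left modules, so the second arrow in (5) is an equivalence. The composite (5) is also an equivalence, because $\mathcal N\boxtimes_{\mathcal C}\mathcal M\simeq(\mathcal C,R)$. Hence $\rho$ is an equivalence.

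*Actions.* Both actions of $\mathbf{Eq}(\mathcal C)$ are precomposition in the variable $Y$, and the substitution commutes with this. ∎

### Step 4. Conclusion

Apply the Lemma to $E\colon\mathsf L\to\mathsf T$. By (2), $\Omega E$ is $F_-$. By the Proposition, $\mathsf W$ is $\mathbf{Out}(\mathcal C)$, and $\partial(F)=(\mathcal C,RF)=M_F$. So part (a) of the Lemma is the homotopy fibre sequence

$$\mathbf{Inv}(\mathcal C)\xrightarrow{F_-}\mathbf{Eq}(\mathcal C)\xrightarrow{M_-}\mathbf{Out}(\mathcal C).$$

Its null-homotopy at a loop $u$ is the 1-morphism $(u,\mathrm{id})\colon(\mathcal C,R)\to(\mathcal C,E(u)R)$. For $u=R_g^{-1}$, this is the equivalence $\mathcal C\to M_{F_g}$, $X\mapsto X\otimes g^{-1}$.

Step 2 verified the hypothesis of part (b). Hence $M_-$ is a homomorphism. Its structure map is (6), which is the one used in [GJS]. The sequence is the looping of the homotopy fibre sequence $\mathsf L\to\mathsf T\to B\mathbf{Out}(\mathcal C)$. Since $\mathsf L$ and $\mathsf T$ are connected, they are $B\mathbf{Inv}(\mathcal C)$ and $B\mathbf{Eq}(\mathcal C)$. This proves the Theorem. ∎

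## 4. The exact sequence

The applications to subfactors in [GJS] use the theorem only through the following consequence. Write $\operatorname{Inv}$, $\operatorname{Eq}$ and $\operatorname{Out}$ for the groups of components, and $U(\mathcal C)$ for the universal grading group.

**Corollary** ([GJS, Corollary 3.7]). *There is an exact sequence of groups*

$$1\to\operatorname{Hom}(U(\mathcal C),\mathbb C^\times)\to\pi_1\mathbf{BrPic}(\mathcal C)\xrightarrow{\ \delta\ }\operatorname{Inv}(\mathcal C)\xrightarrow{F_-}\operatorname{Eq}(\mathcal C)\xrightarrow{M_-}\operatorname{Out}(\mathcal C)\to1 .$$

*The group $\pi_1\mathbf{BrPic}(\mathcal C)$ is $\operatorname{Inv}(Z(\mathcal C))$, and $\delta$ forgets the half-braiding.*

*Proof.* In the fibre sequence $\mathbf{Out}(\mathcal C)\to\mathsf L\to\mathsf T$, the first map forgets the right action. Its homotopy exact sequence ends with

$$\operatorname{Aut}(\mathbf 1)\to\operatorname{Aut}_\otimes(\mathrm{id}_{\mathcal C})\to\pi_1\mathbf{Out}(\mathcal C)\to\operatorname{Inv}(\mathcal C)\to\operatorname{Eq}(\mathcal C)\to\operatorname{Out}(\mathcal C)\to1 .$$

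The first arrow is conjugation by scalars, so it is trivial. Also $\pi_1\mathbf{Out}(\mathcal C)=\pi_1\mathbf{BrPic}(\mathcal C)$, because the subgroup is full.

A monoidal automorphism of $\mathrm{id}_{\mathcal C}$ is a family of nonzero scalars $c_X$, indexed by the simple objects, with $c_Z=c_Xc_Y$ whenever $Z\subset X\otimes Y$. This is a grading of $\mathcal C$ by $\mathbb C^\times$, that is, a character of $U(\mathcal C)$.

Finally, by the Proposition and (2), a loop in $\mathbf{Out}(\mathcal C)$ is an invertible object $g$ with a monoidal isomorphism $F_g\cong\mathrm{id}$. Such an isomorphism is the same as a half-braiding $g\otimes X\cong X\otimes g$. The projection to $\mathsf L$ keeps only $g$. ∎

**Remark.** The same proof describes the whole Brauer–Picard 2-group. By [ENO, Proposition 4.2], an arbitrary bimodule $(\mathcal M,\rho)$ is invertible if and only if $\rho$ is an equivalence. Let $\mathsf L'$ be the 2-groupoid of all left modules $\mathcal M$ such that $E(\mathcal M)$ is tensor equivalent to $\mathcal C$. The substitution of Step 3 identifies $\mathbf{BrPic}(\mathcal C)$ with the homotopy fibre of $E\colon\mathsf L'\to\mathsf T$. The Lemma then gives a homotopy fibre sequence

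$$\mathsf L'\to B\mathbf{Eq}(\mathcal C)\to B\mathbf{BrPic}(\mathcal C).$$

On components, this recovers the bijection $\operatorname{BrPic}(\mathcal C)/\operatorname{Out}(\mathcal C)\cong\pi_0\mathsf L'$ of [GP, Theorem 1.4].
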